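# Stability windows of rotating stratified elliptic flow at finite eccentricity in the Euler–Boussinesq and LAEB-α equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an unbounded elliptic flow in a rotating, stably stratified fluid supports an exponentially growing Kelvin wave, without assuming that the eccentricity $\gamma$ is small. For the Euler–Boussinesq equations, the stable flows form a sequence of windows in the plane of the buoyancy frequency $N$ and the absolute vorticity $f$. We give their straight edges in closed form for all $0<\gamma<1$. Each window after the first loses one corner to an instability that the usual resonance count misses. For $\gamma^2\le2/3$ we find both ends of the curved edge so created. Without rotation, and for $\gamma\le2/3$, the flow is stable exactly when $N^2/(1-\gamma^2)$ lies in $[1,4/(1+2\gamma^2)]\cup[4,9]$. For the Lagrangian-averaged Euler–Boussinesq-alpha (LAEB-α) model, we extend the similarity criterion of Fabijonas and Holm to finite eccentricity. We also show that, for every $\alpha>0$, the flow is stable at all wave numbers if and only if $N^2\le1-\gamma^2$ and $1-\sqrt{4-3\gamma^2}\le f\le1-\gamma$.

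## I. Introduction

This paper continues the study of elliptic instability in the LAEB-α model begun by Fabijonas and Holm [1]. They showed that nearly circular flows are governed by two similarity variables, $\chi=N^2/\Upsilon_0$ and $\zeta=|f|/\Upsilon_0$. Here $\Upsilon_0$ is the factor by which the model's Helmholtz operator multiplies the wave. Their main stability criterion is
$$\lfloor\zeta\rfloor<\sqrt\chi<\lceil\zeta\rceil .\tag{1}$$
They treated larger eccentricities numerically, and asked how the model deforms the instability tongues there.

We have two aims. The first is to find what replaces (1) at finite eccentricity in the classical Euler–Boussinesq (EB) equations. The second is to decide how much of the classical answer survives in the model.

Bayly [2] posed elliptic instability as a Floquet problem for waves of Craik–Criminale (CC) type [3]. Craik [4] added rotation, and Waleffe [5] reduced the homogeneous problem to a scalar equation. Stratified flows were studied numerically by Miyazaki and Fukumoto [6], Miyazaki [7], and McWilliams and Yavneh [8]. Kerswell [9] reviews the small-eccentricity theory.

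Three works at finite eccentricity are closest to ours. Leblanc [10] proved stability for $N^2\le1-\gamma^2$ in the single case $f=0$. Aspden and Vanneste [11] found instability by exponential asymptotics for $N\gg|f|\gg1$. Lesur and Papaloizou [12] located the tips of the tongues from the resonances of vertical waves; these are our thresholds $f_{\pm j}$. We know of no earlier proof that the higher windows are stable at finite eccentricity, or earlier determination of their edges.

Section II recalls the amplitude equations. Section III reduces them to a Hill equation and shows that its gaps can close only exceptionally. Section IV treats the EB equations, Section V treats the model, and Section VI summarizes. One marginal case is settled in the Appendix.

## II. CC solutions in the LAEB-α equations

The model reads
$$\partial_t\mathbf v+\mathbf u\cdot\nabla\mathbf v+(\nabla\mathbf u)^T\mathbf v+2\Omega\,\mathbf e_z\times\mathbf u+\varrho\,\mathbf e_z+\nabla\Pi=0,\qquad \partial_t\varrho+\mathbf u\cdot\nabla\varrho=0,$$
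with $\operatorname{div}\mathbf u=0$ and $\mathbf v=(1-\alpha^2\Delta)\mathbf u$. The EB equations are the case $\alpha=0$. In units of half the relative vorticity, the base flow is
$$\mathbf u=\mathcal S\mathbf x=\big((\gamma-1)y,\ (\gamma+1)x,\ 0\big),\qquad \varrho=-N^2z,\qquad 0<\gamma<1,\quad N\ge0 .$$
Its absolute vorticity is $f=2(1+\Omega)$.

Add a Kelvin wave with velocity $\mathbf a(t)e^{i\beta\mathbf k(t)\cdot\mathbf x}$ and vertical displacement amplitude $b(t)$. From now on $\mathbf v=\Upsilon\mathbf a$, where $\Upsilon=1+\alpha^2\beta^2|\mathbf k|^2$. The amplitude equations are [1]
$$\dot{\mathbf k}=-\mathcal S^T\mathbf k,\qquad \dot{\mathbf v}+\mathcal S^T\mathbf v+f\,\mathbf e_z\times\mathbf a+N^2b\,\mathbf e_z=P\mathbf k,\qquad \dot b=a_3,\qquad \mathbf k\cdot\mathbf a=0,\tag{2}$$
where $P$ is a pressure amplitude. We call the flow *stable* if no solution of (2), for any wave vector, grows exponentially. Algebraic growth is allowed.

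## III. Elliptic instability

We use the notation
$$\omega=\sqrt{1-\gamma^2},\qquad \nu=\frac N\omega,\qquad F=\frac f\omega,\qquad r=\frac{\gamma}{1+\omega},\qquad \tau=\omega t,\qquad h=1-\gamma\cos2\tau .$$
Primes denote $d/d\tau$. Note that $\omega=(1-r^2)/(1+r^2)$ and
$$h'^2=4(2h-h^2-\omega^2),\qquad(\ln h)''=4(\omega^2/h^2-1/h).\tag{3}$$

### A. Reduction to a Hill equation

For a vertical wave vector, $\Upsilon$ is constant and (2) has constant coefficients. The horizontal exponents are $\pm[\gamma^2-(1-f/\Upsilon)^2]^{1/2}$. Such a wave therefore grows exponentially exactly when
$$|f/\Upsilon-1|<\gamma.\tag{4}$$

After a shift of time and a rescaling of $\beta$, every other wave vector is
$$\mathbf k=\big(\sqrt{1+\gamma}\sin\tau,\ -\sqrt{1-\gamma}\cos\tau,\ k_3\big).$$
Put $s=k_3^2$ and $A=\alpha^2\beta^2$. Then $k_1^2+k_2^2=h$ and $\Upsilon=1+A(h+s)$.

Let $w=k_1v_2-k_2v_1$. The horizontal components of (2) give $\dot w=fk_3\dot b$ and
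$$\frac d{dt}(k_1v_1+k_2v_2)=-2\gamma(k_2v_1+k_1v_2)+\frac{fw}\Upsilon+Ph .$$
Transversality gives $h\,(v_1,v_2)=-k_3v_3(k_1,k_2)+w(-k_2,k_1)$. Using $\dot h=-4\gamma k_1k_2$ and $\gamma(k_1^2-k_2^2)=h-\omega^2$, we obtain
$$P=-k_3\frac d{dt}\frac{v_3}h+\frac wh\Big(2-\frac{2\omega^2}h-\frac f\Upsilon\Big).$$

The conserved quantity $w-fk_3b$ contributes only the Floquet multiplier $1$, so we set it to zero. The vertical component of (2), with (3), becomes
$$\Big(\Upsilon\big(1+\tfrac sh\big)b'\Big)'+\Big(\nu^2+\frac{sF^2}{\Upsilon h}+\frac{sF}{2\omega}(\ln h)''\Big)b=0.\tag{5}$$
For $\alpha=0$ this is the Hill equation of Refs. [8, 11].

Let $\langle\cdot\rangle$ be the mean over a period. Let $H_j$ consist of the locally $H^1$ functions with $b(\tau+\pi)=(-1)^jb(\tau)$. We regard $\nu^2$ as the spectral parameter of the form
$$\mathcal Q[b]=\Big\langle\Upsilon\big(1+\tfrac sh\big)|b'|^2-s\Big(\frac{F^2}{\Upsilon h}+\frac F{2\omega}(\ln h)''\Big)|b|^2\Big\rangle.\tag{6}$$
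We need the following standard facts [13, Chs. 2, 3].

- The periodic and antiperiodic eigenvalues are ordered as $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots$.
- The numbers $\lambda_j^-$ and $\lambda_j^+$ are the $j$th and $(j+1)$th eigenvalues on $H_j$. Their eigenfunctions have $j$ zeros per period.
- Exponential growth occurs exactly when $\nu^2<\lambda_0$ or $\nu^2$ lies in a gap $(\lambda_j^-,\lambda_j^+)$.
- If $\lambda_j^-=\lambda_j^+=\nu^2$, the monodromy matrix is $(-1)^jI$. We then say that gap $j$ is *closed at* $\nu^2$.

Since $\mathcal Q[1]\le0$, we have $\lambda_0\le0$, so only the gaps matter.

We shall use the following *crossing principle*. Consider a continuous family of waves indexed by an interval. Suppose that $\lambda_j^-<\nu^2$ for some member and $\lambda_j^+>\nu^2$ for some member. Then there is a member that either grows exponentially or has gap $j$ closed at $\nu^2$. Indeed, the two conditions define nonempty open sets. If these do not meet, some member lies in neither.

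### B. Closed gaps

Continue (5) in the complex variable $z=e^{2i\tau}$. Its singularities at $h=0$ are only apparent. To see this, put $\sigma=sF/(2\omega)$ and $p=\Upsilon(1+s/h)b'+\sigma h'b/h$. By (3), equation (5) is equivalent to
$$\begin{aligned}\Upsilon(h+s)\,b'&=-\sigma h'b+hp,\\ \Upsilon(h+s)\,(p'+\nu^2b)&=-sF^2\big(1+s(2-h)/\omega^2\big)b+\sigma h'p .\end{aligned}\tag{7}$$

First let $\alpha=0$ and $s>0$. In $|z|<1$, system (7) is singular only at $z=0$ and at the one simple zero of $h+s$. At the latter point (5) has exponents $0,0$, so the local monodromy is unipotent. At $z=0$ both $1/h$ and $(\ln h)''$ vanish. The exponents there are $\pm\nu/2$, and the local monodromy has eigenvalues $e^{\pm i\pi\nu}$.

The monodromy along $|z|=1$ is the product of these two matrices. If it equals $(-1)^jI$, then $e^{i\pi\nu}=(-1)^j$. For $s=0$ the same conclusion is immediate. Hence
$$\text{for }\alpha=0,\ \text{gap }j\text{ can be closed at }\nu^2\text{ only if }\nu-j\text{ is an even integer.}\tag{8}$$

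Next let $s=0$ and $A>0$, so that (5) reads $(\Upsilon b')'+\nu^2b=0$. The singular points in the disc are $z=0$, with exponents $0,1$, and one simple zero of $\Upsilon$, with exponents $0,0$. Both local monodromies are unipotent, so their product is not $-I$. Hence
$$\text{for }s=0\text{ and }A>0,\ \text{no gap of odd order is closed.}\tag{9}$$
Statement (9) is also a case of the classical theory of Ince's equation [14, Ch. 7]; see [15] for a recent account.

## IV. Euler–Boussinesq equations

Let $\alpha=0$. Then $\mathcal Q[b]=\langle|b'|^2\rangle+s\,q[b]$, where
$$q[b]=\Big\langle\frac{|b'|^2}h-\Big(\frac{F^2}h+\frac F{2\omega}(\ln h)''\Big)|b|^2\Big\rangle .$$
As the wave direction varies, gap $j\ge1$ sweeps between
$$\Lambda_j^-(f)=\inf_{s\ge0}\lambda_j^-,\qquad\Lambda_j^+(f)=\sup_{s\ge0}\lambda_j^+ .$$
These do not depend on $N$. Setting $s=0$ shows that $\Lambda_j^-\le j^2\le\Lambda_j^+$.

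We shall describe them in terms of four thresholds:
$$\begin{aligned}f_j&=1+\sqrt{1+j(j-2)\omega^2},&\qquad g_j&=j\omega\,\frac{1-r^j}{1+r^j},\\ f_{-j}&=1-\sqrt{1+j(j+2)\omega^2},&\qquad g_{-j}&=-j\omega .\end{aligned}\tag{10}$$
They satisfy $g_{-j}<f_{-j}<0<g_j<j\omega<f_j$, and $f_1=1+\gamma$, $g_1=1-\gamma$. We also put
$$\mu^2=F^2-2F/\omega+1=\big((f-1)^2-\gamma^2\big)/\omega^2 .$$
Thus $\mu^2=(j\mp1)^2$ at $f=f_{\pm j}$.

### A. The quadratic form: exact factorization

Since $h=|1-re^{2i\tau}|^2/(1+r^2)$, we have
$$\frac1h=\frac1\omega\sum_nr^{|n|}e^{2in\tau},\qquad(\ln h)''=4\sum_n|n|r^{|n|}e^{2in\tau}.$$
Write $b=\sum b_me^{im\tau}$, with $m\equiv j\pmod 2$. The matrix of $\omega q$ is $r^{|m-m'|/2}(mm'-F^2-F|m-m'|)$. It factors:
$$K_{mm'}=r^{|m-m'|/2}\big(\max(m,m')+F\big)\big(\min(m,m')-F\big).\tag{11}$$

This is a single-pair matrix in the sense of Gantmacher and Krein [16], so its form is an explicit combination of squares. Suppose that $b_m$ is supported in a finite range $m\ge m_0$ on which $m+F\ne0$. Put
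$$y_m=\frac{m-F}{m+F},\qquad X_m=\sum_{m'\ge m}r^{(m'-m)/2}(m'+F)\,b_{m'} .$$
The terms of $\omega q$ whose smaller index is $m$ sum to $y_m(|X_m|^2-r^2|X_{m+2}|^2)$. Moreover,
$$(m-F)(m-2+F)-r^2(m-2-F)(m+F)=(1-r^2)\big((m-1)^2-\mu^2\big).\tag{12}$$
Therefore
$$\omega q[b]=y_{m_0}|X_{m_0}|^2+(1-r^2)\sum_{m>m_0}\frac{(m-1)^2-\mu^2}{(m+F)(m-2+F)}\,|X_m|^2.\tag{13}$$

Let $T_j\subset H_j$ be spanned by the modes $|m|\le j$, and $W_j\subset H_j$ by the modes $|m|\ge j$. Then $T_j$ has dimension $j+1$ and $W_j$ has codimension $j-1$.

*Low modes.* Suppose that $f\ge f_j$ or $f<g_{-j}$. Then $|F|>j$ and $\mu^2\ge(j-1)^2$. On $T_j$, take $m_0=-j$ in (13). All the denominators are positive and every coefficient is nonpositive. By continuity at $f=g_{-j}$,
$$q\le0\ \text{ on }T_j\qquad\text{if } f\ge f_j\text{ or }f\le g_{-j}.\tag{14}$$

*High modes.* Suppose that $f_{-j}\le f\le g_j$. Then $|F|<j$ and $\mu^2\le(j+1)^2$, and the inequality $f\le g_j$ says that $y_j\ge r^j$.

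Split a trigonometric polynomial in $W_j$ into its positive and negative frequencies. Let $X$ be the quantity $X_j$ for the first part, and $\tilde X$ the same quantity for the second part after the reflection $m\to-m$. This reflection preserves $K$. By (11), the cross term is $-2r^j\operatorname{Re}(\overline X\tilde X)$. Applying (13) to each part gives
$$\omega q\ge y_j(|X|^2+|\tilde X|^2)-2r^j|X||\tilde X|\ge0 .$$
By density,
$$q\ge0\ \text{ on }W_j\qquad\text{if } f_{-j}\le f\le g_j.\tag{15}$$

The quotient $\langle|b'|^2\rangle/\langle|b|^2\rangle$ is at most $j^2$ on $T_j$ and at least $j^2$ on $W_j$. By the min–max principle, $\Lambda_j^+=j^2$ in the range (14) and $\Lambda_j^-=j^2$ in the range (15).

### B. Nearly vertical waves: exact solutions

As $s\to\infty$, $\lambda_j^\pm/s$ tends to the corresponding eigenvalue $\kappa_j^\pm$ of $q$. We now find the signs of these limits. Observe that
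$$\frac{q[b]}{|F|}=\frac1{|F|}\Big\langle\frac{|b'|^2}h\Big\rangle-|F|\Big\langle\frac{|b|^2}h\Big\rangle-\frac{\operatorname{sgn}F}{2\omega}\big\langle(\ln h)''|b|^2\big\rangle .$$
Hence $\kappa_j^\pm/|F|$ decreases strictly with $|f|$ on each of the half-lines $f>0$ and $f<0$. Rescaling $s$ by $|F|$ shows that $\Lambda_j^\pm$ is nonincreasing in $|f|$ on each half-line as well.

If $\mu^2=l^2$ for an integer $l$, then (11) and (12) show that $K$ annihilates
$$(l-1+F)e^{i(l+1)\tau}-r(l+1+F)e^{i(l-1)\tau}.\tag{16}$$
Take $f=f_j$ with $j\ge2$, or $f=f_{-j}$ with $j\ge1$. Write $j'=j-2$ in the first case and $j'=j+2$ in the second. By (12), the function (16) is a multiple of
$$u=e^{ij\tau}+\theta e^{ij'\tau},\qquad\theta\in\mathbb R,\qquad\theta^2=\frac{F^2-j^2}{F^2-j'^2}<1.\tag{17}$$

The argument of $u$ increases by $j\pi$ over a period. It does so monotonically, because $\operatorname{Re}u$ and $\operatorname{Im}u$ are independent solutions with nonvanishing Wronskian. Both therefore have $j$ zeros per period, and $\kappa_j^-=\kappa_j^+=0$.

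Two cases remain. At $f=f_1$, (16) is a multiple of $\sin\tau$, and (14) gives $\kappa_1^+=0$. At $f=g_1$, it is a multiple of $\cos\tau$, and (15) gives $\kappa_1^-=0$.

At $f=0$ all the $\kappa_j^\pm$ are positive. Monotonicity now determines every sign:

- For $f\le0$, both $\kappa_j^\pm$ have the sign of $f-f_{-j}$.
- For $f\ge0$, they have the sign of $f_j-f$, except that $\kappa_1^-$ has the sign of $g_1-f$.

Finally, $\Lambda_j^+=+\infty$ whenever $\kappa_j^+>0$, and $\Lambda_j^-=-\infty$ whenever $\kappa_j^-<0$.

### C. The corners: perturbation analysis

It remains to consider $\Lambda_j^-$ for $g_j<f\le f_j$, and $\Lambda_j^+$ for $g_{-j}<f\le f_{-j}$. We use first-order perturbation theory for a double eigenvalue [17, Ch. VII], first in $s$ and then in $1/s$.

At $s=0$, the slopes $d\lambda_j^\pm/ds$ are the eigenvalues of $K/\omega$ restricted to the modes $m=\pm j$. They are
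$$\omega^{-1}(j+F)\big[(j-F)\pm r^j(j+F)\big].$$
The smaller is negative for $f>g_j$, so $\Lambda_j^-<j^2$ there. The larger is positive for $g_{-j}<f<0$, so $\Lambda_j^+>j^2$ there.

Now take $f=f_{\pm j}$ as in (17), and let $Z$ be the span of $\operatorname{Re}u$ and $\operatorname{Im}u$. As $s\to\infty$, the numbers $\lambda_j^\pm$ tend to the two eigenvalues of $\langle|b'|^2\rangle$ on $Z$. When $j'\ne0$, both equal
$$R_{\pm j}=\frac{j^2+\theta^2j'^2}{1+\theta^2}.\tag{18}$$
The exception is $f=f_2=2$. There $Z$ is spanned by $\cos2\tau-\gamma$ and $\sin2\tau$, and the smaller eigenvalue is
$$R_2=\frac4{1+2\gamma^2}.\tag{19}$$
Thus $\Lambda_j^-(f_j)\le R_j$ and $\Lambda_j^+(f_{-j})\ge R_{-j}$.

These bounds are equalities when $\gamma^2\le2/3$. To prove this, we first check that
$$f_j\le g_{j+2}\quad(j\ge2),\qquad f_{-j}\le-(j-2)\omega\quad(j\ge2).\tag{20}$$
The second inequality is equivalent to $(3j-2)\omega\ge j-2$, which holds because $\omega>1/3$.

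For the first, $f_j/\omega$ increases with $\gamma$ while $g_{j+2}/\omega$ decreases. It is therefore enough to take $\omega^2=1/3$, for which $r<0.52$. Then
$$\frac{f_j}\omega-j=\sqrt3-1+\sqrt{2+(j-1)^2}-(j-1),\qquad\frac{g_{j+2}}\omega-j=2-\frac{2(j+2)}{1+r^{-j-2}} .$$
The first expression decreases with $j$, the second increases, and they are equal at $j=2$. This proves (20).

At $f=f_j$, the space $Z\oplus W_{j+2}$ has codimension $j-1$. Since $Z$ is the kernel of $q$, (15) and (20) give $q\ge0$ on this space. The two summands have disjoint Fourier supports, so $\langle|b'|^2\rangle\ge R_j\langle|b|^2\rangle$ there. Hence $\lambda_j^-\ge R_j$ for all $s$.

At $f=f_{-j}$, use instead $Z\oplus T_{j-2}$, which has dimension $j+1$. Here $T_{-1}=\{0\}$, and $T_0$ consists of the constants, on which $q\le0$. By (14) and (20), $q\le0$ on this space, and $\langle|b'|^2\rangle\le R_{-j}\langle|b|^2\rangle$ there. Hence $\lambda_j^+\le R_{-j}$ for all $s$.

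### D. Elliptic streamlines: stability criteria

Put $\Lambda_0^+=0$. Suppose that $\Lambda_n^+\le\nu^2\le\Lambda_{n+1}^-$ for some $n\ge0$. Then $\nu^2$ lies in no gap for any $s$. By Section IV B, finiteness of these two bounds forces $|f-1|\ge\gamma$, so the vertical waves do not grow either.

Suppose instead that $\Lambda_j^-<\nu^2<\Lambda_j^+$ and that $\nu-j$ is not an even integer. The crossing principle in $s$, together with (8), produces a growing wave. We have proved our main result.

**Criterion 1.** *Let $\alpha=0$ and $0<\gamma<1$.*

*(a) The flow is stable if $\Lambda_n^+\le\nu^2\le\Lambda_{n+1}^-$ for some $n\ge0$. It is unstable if $\Lambda_j^-<\nu^2<\Lambda_j^+$ for some $j\ge1$ such that $\nu-j$ is not an even integer. In particular, for $n<\nu<n+1$, it is stable if and only if $\Lambda_n^+\le\nu^2\le\Lambda_{n+1}^-$.*

*(b) For each $j\ge1$:*

- *$\Lambda_j^+=j^2$ if and only if $f\ge f_j$ or $f\le g_{-j}$.*
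- *$\Lambda_j^+=+\infty$ for $f_{-j}<f<f_j$.*
- *$\Lambda_j^-=j^2$ if and only if $f_{-j}\le f\le g_j$.*
- *$\Lambda_j^-=-\infty$ for $f<f_{-j}$ and for $f>f_j$. When $j=1$, this holds already for $f>1-\gamma$.*

*(c) Each $\Lambda_j^\pm$ is nonincreasing in $|f|$ on each half-line. If $\gamma^2\le2/3$, then $\Lambda_j^-(f_j)=R_j$ for $j\ge2$, and $\Lambda_j^+(f_{-j})=R_{-j}$ for $j\ge1$.*

We draw three conclusions.

*Stable rectangles.* The flow is stable for all $0\le N\le\omega$ exactly when $f_{-1}\le f\le1-\gamma$. This contains Leblanc's case $f=0$. For $n\ge1$, it is stable for all $n\omega\le N\le(n+1)\omega$ exactly when
$$f_n\le f\le g_{n+1}\qquad\text{or}\qquad f_{-(n+1)}\le f\le-n\omega.\tag{21}$$
For $n=1$ the first interval is $1+\gamma\le f\le2(1-\gamma^2)$. The second interval is nonempty exactly when $\omega\ge2n/(4n+3)$. So for every $\gamma\le\sqrt3/2$ there are stable flows with arbitrarily strong rotation and stratification. As $\gamma\to0$, (21) reduces to (1).

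*Instability between the windows.* Let $j\ge1$. The flow is unstable if $\nu<j$ and $f\notin[f_{-j},f_j]$. It is also unstable if $\nu>j$ and $f_{-j}<f<f_j$. Indeed, these intervals are nested, so $j$ may be replaced by $\lfloor\nu\rfloor+1$ in the first case and by $\lceil\nu\rceil-1$ in the second. Part (a) then applies.

For these two choices of $j$, use the bounds $j\omega<f_j\le2+(j-1)\omega$ and $(j+1)\omega-1<|f_{-j}|<j\omega$. They show that every stable flow satisfies
$$N-1\le|f|\le N+2 .$$
This proves, with explicit constants, the instability found asymptotically in Ref. [11].

*Failure of the resonance count.* The obvious extension of (1) would declare stable the whole box $n\le\nu\le n+1$, $f_n\le f\le f_{n+1}$, and likewise the box $f_{-(n+1)}\le f\le f_{-n}$. This is false for every $\gamma>0$ and $n\ge1$.

If $g_{n+1}<f\le f_{n+1}$, the flow is unstable for $\nu$ just below $n+1$. If $g_{-n}<f\le f_{-n}$, it is unstable for $\nu$ just above $n$.

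For $\gamma^2\le2/3$, the curved edge that cuts off the corner is monotone. In the $(f,\nu^2)$-plane, its values run from $(g_{\pm j},j^2)$ to $(f_{\pm j},R_{\pm j})$, with $j=n+1$ for the upper sign and $j=n$ for the lower. For fixed $j$, both sides of the rectangle containing it are $O(\gamma^2)$.

### E. Flows without rotation

For $\Omega=0$ we have $f=2=f_2$. Criterion 1 gives $\Lambda_1^-=-\infty$, $\Lambda_1^+=1$, $\Lambda_2^+=4$, and $\Lambda_j^+=+\infty$ for $j\ge3$. For $\gamma^2\le2/3$, it gives $\Lambda_2^-=R_2$. Also
$$g_3=\frac{3(1-\gamma)(2+\gamma)}{2-\gamma},$$
so $\Lambda_3^-=9$ exactly when $\gamma\le2/3$. This settles, in that range, the stability problem studied numerically in Ref. [6].

**Criterion 2.** *Let $\alpha=0$, $\Omega=0$ and $0<\gamma\le2/3$. The flow is stable if and only if*
$$1\le\frac{N^2}{1-\gamma^2}\le\frac4{1+2\gamma^2}\qquad\text{or}\qquad4\le\frac{N^2}{1-\gamma^2}\le9 .$$

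The unstable strip between these windows belongs to the second resonance. For $\alpha=0$, this confirms the identification conjectured in Ref. [1].

## V. The LAEB-α model

### A. Fixed wave number: similarity variables

The form (6) increases pointwise with $\Upsilon$. If $\Upsilon$ is replaced by a constant, the form becomes $\Upsilon$ times the EB form with $f$ replaced by $f/\Upsilon$. Suppose that $\Upsilon_-\le\Upsilon(\tau)\le\Upsilon_+$, and write $\lambda_j^\pm(s;f)$ for the EB eigenvalues. The min–max principle places those of the model in the range
$$\Upsilon_-\,\lambda_j^\pm(s;f/\Upsilon_-)\ \le\ \lambda_j^\pm\ \le\ \Upsilon_+\,\lambda_j^\pm(s;f/\Upsilon_+).\tag{22}$$

**Criterion 3.** *A nonvertical wave does not grow exponentially if, for some $n\ge0$,*
$$\Upsilon_+\Lambda_n^+(f/\Upsilon_+)\le\nu^2\le\Upsilon_-\Lambda_{n+1}^-(f/\Upsilon_-).$$
*In particular, this holds if the two pairs $(N^2/\Upsilon_\pm,\ f/\Upsilon_\pm)$ lie in the same stable rectangle of Section IV D.*

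This is a finite-eccentricity form of (1). It also identifies the effect asked about in Ref. [1]. Similarity would be exact at every eccentricity if $\Upsilon$ were constant. It is broken only by the variation of $\Upsilon$ along the orbit of $\mathbf k$, and (22) bounds the resulting displacement of each tongue. We may take $\Upsilon_\pm=1+A(1\pm\gamma+s)$, whose ratio is below $(1+\gamma)/(1-\gamma)$.

Neither (5) nor (22) uses the form of $\Upsilon$. Both therefore also hold in the anisotropic model of Ref. [1].

### B. Two-dimensional perturbations

Take $s=0$ and $A>0$. By (9), every odd gap is open, and $\lambda_j^-\ge j^2$. At each wave number there are thus infinitely many unstable intervals of $N$. The two-dimensional instability is not confined to $\chi<2$, as the simulations of Ref. [1] suggested.

Now fix $\nu>1$ and vary $A$. We have $\lambda_1^\pm\to1$ as $A\to0$, while $\lambda_1^\pm\ge1+A(1-\gamma)$. The crossing principle and (9) give a growing wave. So the model is unstable whenever $N>\omega$, for every $f$.

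### C. All wave numbers

Fix $\alpha>0$, so that $A$ takes all positive values as $\beta$ varies. By Section V B we may assume that $\nu\le1$. There are three cases.

1. Let $f_{-1}\le f\le1-\gamma$. Taking $\Upsilon_-=1$ in (22) gives $\lambda_1^-\ge1\ge\nu^2$. Condition (4) fails for all $\Upsilon\ge1$. The flow is stable.

2. Let $f>1-\gamma$. Some $\Upsilon>1$ satisfies (4), so the flow is unstable.

3. Let $f<f_{-1}$. If $\nu<1$, Criterion 1 with $j=1$ gives a growing EB wave with finite $s$. If $\nu=1$ and $f<f_{-2}$, it does so with $j=2$. In both cases the growth persists for small $A$ by continuity. The remaining case, $\nu=1$ and $f_{-2}\le f<f_{-1}$, is shown to be unstable in the Appendix.

Since $f_{-1}=1-\sqrt{4-3\gamma^2}$, we obtain a complete answer.

**Criterion 4.** *Let $\alpha>0$ and $0<\gamma<1$. The elliptic flow is stable in the isotropic LAEB-α model if and only if*
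$$N^2\le1-\gamma^2\qquad\text{and}\qquad1-\sqrt{4-3\gamma^2}\le f\le1-\gamma .$$

## VI. Conclusions

The factorization (11) and the restriction (8) on closed gaps determine the stability diagram of the EB equations at finite eccentricity. The stable flows lie in windows near $N=|f|$. Each higher window has one corner removed, which a count of resonances does not predict.

The LAEB-α model preserves the first window exactly and destroys all the others, however small $\alpha$ may be. The interiors of the higher stable rectangles survive for waves that are long compared with $\alpha$, as Criterion 3 quantifies.

Some questions about the EB equations remain. We have no closed formula for a curved edge between its endpoints. At integer $\nu$, where gaps can close, the two alternatives of Criterion 1(a) need not be exhaustive. We have also not decided whether every higher window stays nonempty as $\gamma\to1$.

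## Appendix: The marginal case $N^2=1-\gamma^2$

Let $\alpha>0$, $\nu=1$ and $f_{-2}\le f<f_{-1}$, and suppose that the flow is stable. Put $U_*=f/f_{-1}>1$ and $G=f_{-1}/\omega$. Then $-1<G<0$ and $G^2-2G/\omega=3$.

Label the waves by $s$ and $U=1+As$, so that $\Upsilon=U+(U-1)h/s$. As $s\to\infty$ at fixed $U>1$, we have $\lambda_1^\pm/s\to U\kappa_1^\pm(f/U)$. By Section IV B, both limits are negative for $U<U_*$ and positive for $U>U_*$. The crossing principle in $U$ therefore gives a sequence of waves with $s\to\infty$, $U\to U_*$, and monodromy $-I$.

Put $x=-\gamma/(2sz)$ and $\vartheta=x\,d/dx$. Then
$$\frac d{d\tau}=-2i\vartheta,\qquad\frac hs=x+\frac1s+\frac{\gamma^2}{4s^2x}.$$
For large $s$, we have $|h/s|<1$ on the annulus $\gamma/(2s)\le|x|\le1/2$. Neither $h+s$ nor $\Upsilon$ vanishes there, so (7) is regular. The monodromy around $|x|=1/2$ is thus also $-I$.

On this circle the coefficients of (5) converge uniformly. With $c=1-1/U_*\in(0,1)$, the limiting equation is
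$$4x\,\vartheta\big[(1+cx)(1+x^{-1})\,\vartheta b\big]=\Big[\frac{G^2}{1+cx}-\frac{2G}\omega+(1-c)x\Big]b .$$
Its only singular point in $|x|\le1/2$ is $x=0$, where the exponents are $-1/2$ and $3/2$. Its monodromy is $-I$, so it has a solution $x^{-1/2}(1+e_1x+e_2x^2+\cdots)$ with no logarithm. The terms of orders $x^{1/2}$ and $x^{3/2}$ give
$$4e_1=c(2+G^2),\qquad c(2+G^2)e_1=c+c^2G^2 .$$
Hence $c(4+G^4)=4$, and
$$|F|=U_*|G|=\frac{4+G^4}{|G|^3}>4 .$$
But $f\ge f_{-2}>-2\omega$ gives $|F|<2$. This contradiction shows that the flow is unstable.
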